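# Entity Resolution with an Unknown Distortion Process: Posterior Consistency, Oracle Accuracy, and Validation without Labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entity resolution is usually carried out with no labelled matches and no knowledge of how the records of one entity vary. Bayesian methods place a prior on this variation, but no general theory says that the resulting linkage probabilities are correct. We give such a theory for any bounded number of records per entity, any record space and any noise level. With $n$ entities, suppose that the prior satisfies mass and entropy conditions at scale $o(n)$. We prove that the posterior similarity matrix then merges with that of an oracle who knows the true model. No identifiability assumption is needed, and the scale $o(n)$ is sharp. The result holds at all but a vanishing fraction of population sizes, and at every size for two partially overlapping files. We also construct an estimator that, at every size, matches the oracle's Binder risk on a slightly larger population. Finally, we show that the false discovery rate of any linkage algorithm can be estimated without labels by planting synthetic entities. The results apply to hit-or-miss models with multiple truths whose hitting ranges are unknown.

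## 1 Introduction

Entity resolution groups noisy records by the entity that produced them. Probabilistic methods, from Fellegi and Sunter (1969) to the hit-or-miss models of Copas and Hilton (1990) and Steorts et al. (2016), require a description of how records of one entity differ. Kim, Kaplan and Koslovsky (2026) show how much this description matters. Their CHOMPER model lets an attribute vary within a *hitting range*, and on survey data a range that is too narrow yields almost no links. They leave the choice of range to domain experts. This raises a general question: can unlinked records alone teach us everything about the distortion process that is useful for linking them?

Existing theory falls into two groups. The first takes the distribution of the records as known. It includes impossibility results (Johndrow et al., 2018), recovery thresholds (Cullina et al., 2018; Wang and Hu, 2026a), and local approximations of the posterior in one dimension (Fan et al., 2026). The second allows an unknown distribution, in particular models and for nearly perfect recovery. Bakirtas and Erkip (2024) treat discrete databases with i.i.d. entries and some labelled matches. The closest work is that of Wang and Hu (2026b), who attain the known-law recovery thresholds for Gaussian databases with unknown covariance. Applications, however, are often far from perfect recovery: the aggregate $F_1$-scores in the survey analysis of Kim et al. are at most $0.25$. There the natural target is the oracle's matrix of linkage *probabilities*.

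Two obstacles stand in the way. First, models with very different linkage structures can generate nearly the same unlinked data. Second, a linkage probability depends on all the records at once, so a small error in the model need not have a small effect on it.

In this work, we overcome both obstacles without assumptions on the form of the record distribution. We first prove that two models with similar unlinked data assign the same accuracy to every linkage algorithm run on their pooled records (Theorem 1). From this we derive our main result, consistency of the posterior similarity matrix (Theorem 2). We also obtain an oracle inequality for point estimation (Theorem 3) and a method of evaluation without labels (Theorem 4).

The paper is organized as follows. The rest of this section describes the problem with a known model. Section 2 introduces unknown models, and Section 3 gives the results on inference. Section 4 applies them to data with multiple truths, and Section 5 discusses limitations. All proofs are in the appendices.

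### 1.1 Entity Resolution with a Known Model

Fix $k\ge2$. Records lie in a Polish space. Each carries its file label and an independent uniform tag, which only serves to make records distinct. A *cluster* is a nonempty set of at most $k$ records, and a *model* is a finite measure $\mu$ on clusters, with total mass $|\mu|$.

The entities form a Poisson process $\eta$ with intensity $\mu$, whose law is $\mathbf P_\mu$. That is, their number is Poisson with mean $|\mu|$ and their clusters are i.i.d. We observe only the union $X=X(\eta)$, whose law is $P_\mu$. This covers both record linkage and deduplication, with arbitrary dependence among fields and among the records of one entity.

The linkage structure $\Lambda=\Lambda(\eta)$ is the vector, indexed by unordered pairs $e$ of records, with $\Lambda_e=1$ if $e$ lies inside a cluster and $\Lambda_e=0$ otherwise. For a vector $t$ indexed by pairs, $\|t\|$ is its Euclidean norm and

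$$\langle t,\eta\rangle=\langle t,\Lambda(\eta)\rangle=\sum_{C\in\eta}\sum_{e\subset C}t_e .$$

If $t$ indicates a set of declared links, then $\langle t,\eta\rangle$ is the number of true positives. The *oracle similarity matrix* and its risk are

$$p^\mu(X)=\mathbb E_\mu[\Lambda\mid X],\qquad R(\mu)=\mathbb E_\mu\|\Lambda-p^\mu\|^2 .$$

For a fixed $b\in(0,1)$, Binder's (1978) loss of a partition is $b\,\mathrm{FP}+(1-b)\,\mathrm{FN}$, where FP and FN count false positive and false negative pairs. Let $B(\mu)$ be its least expected value when $\mu$ is known.

Both $R(s\mu)$ and $B(s\mu)$ are nondecreasing in $s$, since an oracle can add simulated entities to the data. Both are at most $k^2s|\mu|/2$.

## 2 Entity Resolution with an Unknown Model

From now on, the record space, models, priors and algorithms may all depend on an index $n\to\infty$, which we usually suppress. The true model, and all models in a class or in the support of a prior, have mass at most $n$.

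A class $\mathcal F$ of models is *small* if, for every $\gamma>0$, it can be covered by $e^{o(n)}$ balls of radius $\gamma n$ in the total variation norm. For a prior $\Pi$ on models and a true model $\mu$, we use two conditions in the style of Schwartz (1965).

- **(A1)** For every $\gamma>0$, $\Pi\{\omega:\mathrm{KL}(\mathbf P_\mu\Vert\mathbf P_\omega)\le\gamma n\}=e^{-o(n)}$.
- **(A2)** There are a small class $\mathcal F$ and $c>0$ with $\Pi(\mathcal F^c)\le e^{-cn}$.

Both conditions concern only the expected number of entities and the law of a single cluster. Neither involves the likelihood of the unlinked data.

### 2.1 Connection between Unlinked Data and Linkage Accuracy

We measure the observable difference between two models by

$$W(\mu,\omega)=\min\mathbb E\,|X\triangle X'|,$$

where the minimum is over couplings of $X\sim P_\mu$ and $X'\sim P_\omega$.

A *rule* $T$ measurably assigns to each finite set $X$ a vector $T(X)$, indexed by the pairs in $X$, with entries in $[-1,1]$. It is *admissible* if $\sup_X\|T(X)\|^2=O(n)$. Every algorithm that declares $O(n)$ links is admissible. An event is *exponentially unlikely* if its probability is at most $e^{-cn}$ for some $c>0$ and all large $n$.

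**Theorem 1.** *Let $\mu,\omega$ have mass $O(n)$, with $W(\mu,\omega)=o(n)$, and fix $\varepsilon,\gamma>0$. Let $\eta\sim\mathbf P_\mu$ and $\zeta\sim\mathbf P_{\varepsilon\omega}$ be independent. For every admissible rule $T$, evaluated on the pooled records $X(\eta+\zeta)$, the event*

$$\big|\langle T,\eta\rangle-\varepsilon^{-1}\langle T,\zeta\rangle\big|>\gamma n$$

*is exponentially unlikely.*

The rule need not be continuous, and the two models may have very different numbers of links. The theorem says that the links on which they disagree cannot be found by any algorithm.

### 2.2 An Example in Which Learning Fails

Some limit on the size of the class is necessary, and $o(n)$ is the correct scale.

**Proposition 1.** *For every $1\le m\le n$ there is a class of $2^m$ two-file models on which every estimator $\hat p$ satisfies $\max_\mu\mathbb E_\mu\|\hat p-p^\mu\|^2\ge m/50$. Every sequence of these models is stable in the sense of Section 3.1.*

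## 3 Inference

### 3.1 Posterior Inference

Let $p^\Pi(X)$ be the posterior similarity matrix, that is, the posterior mean of $\Lambda$ under the hierarchy $\omega\sim\Pi$, $\eta\mid\omega\sim\mathbf P_\omega$.

**Theorem 2.** *Assume (A1) and (A2). For every fixed $\varepsilon\in(0,1)$,*

$$\mathbb E_\mu\|p^\Pi-p^\mu\|^2\le4\Big\{R\big((1+\varepsilon)\mu\big)-R\big(\mu/(1+\varepsilon)\big)\Big\}+4k^2\varepsilon n+o(n).$$

The left side is a sum over all pairs of records, so an error of $o(n)$ is a vanishing error per entity.

The term in braces measures how much the oracle's own risk changes with the population size. Call $\mu$ *stable* if this term, divided by $n$, vanishes on taking $\limsup_{n\to\infty}$ and then $\varepsilon\to0$. Instability means that the oracle's risk jumps at this size. Such jumps are predicted for three or more files (Adomaityte et al., 2022). Because $R$ is monotone, they are rare.

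**Corollary 1.** *Assume (A2).*

*(i) If (A1) holds for $s\mu$ at every $s\in[a,1]$, where $a>0$ is fixed, then*

$$\int_a^1\mathbb E_{s\mu}\|p^\Pi-p^{s\mu}\|^2\,ds=o(n).$$

*(ii) If (A1) holds and $\mu$ is stable, then $\mathbb E_\mu\|p^\Pi-p^\mu\|^2=o(n)$. The partition minimizing posterior expected Binder loss has risk $B(\mu)+o(n)$. Moreover, every admissible rule satisfies*

$$\langle T(X),\eta\rangle=\langle T(X),p^\Pi\rangle+o_P(n).$$

The last statement is a frequentist calibration guarantee: the number of correct links reported by the posterior agrees with the realized number.

For two partially overlapping files there are no exceptional sizes. The following condition requires a pair density, and that each record have probability at least $1/(1+K)$ of having no duplicate.

**Proposition 2.** *Let $k=2$, and let $\mu_1$ be the singleton part of $\mu$. Suppose that the pair part is $\frac12w(x,x')\mu_1(dx)\mu_1(dx')$, where $w$ is symmetric and $\sup_x\int w(x,x')\mu_1(dx')\le K$. Then, for $0<\theta<1$,*

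$$R(\mu)-R((1-\theta)\mu)\le C_K|\mu|\sqrt\theta .$$

*The hypothesis is unchanged by scaling $\mu$, so $\mu$ is stable whenever $K=O(1)$.*

### 3.2 Point Estimation of Linkage Structure

The next result needs no stability assumption. Its estimator plants synthetic entities in the data and selects, from a list of candidate partitions, the one that scores best on them.

**Theorem 3.** *Let $\mathcal F$ be small and fix $\varepsilon\in(0,1)$. There is a randomized estimator of the partition, depending only on $X,\mathcal F,\varepsilon,b$, whose Binder risk is at most*

$$B\big((1+\varepsilon)\mu\big)+\tfrac12k^2\varepsilon n+o(n),$$

*uniformly over $\mu\in\mathcal F$.*

### 3.3 Evaluation without Labels

Robach et al. (2025) estimate false discoveries by adding synthetic records that have no true links, under conditions on how those records interact with the linkage procedure. Planting whole entities gives a guarantee for every admissible algorithm.

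**Theorem 4.** *Let $\mathcal F$ be small. There is an estimator $\hat\omega(X)\in\mathcal F$ with the following property. Fix $\varepsilon>0$, draw $\zeta\sim\mathbf P_{\varepsilon\hat\omega}$ given $X$, and evaluate an admissible rule $T$ on $X\cup X(\zeta)$. Then, uniformly over $\mu\in\mathcal F$,*

$$\langle T,\eta\rangle=\varepsilon^{-1}\langle T,\zeta\rangle+o_P(n).$$

The quantity $\langle T,\zeta\rangle$ is observable. Hence the false discovery rate among the real records is consistently estimated whenever the number of links declared among them is of order $n$. The rule may be a variational approximation, an unconverged sampler, or a method with no probability model. The guarantee concerns its run on the augmented data.

## 4 Application to Data with Multiple Truths

### 4.1 Model Specification

Consider $k$ files with no duplicates within a file. The expected number of observed entities is $N\in[0,n]$, and an entity appears in a nonempty set $S$ of files with probability $\pi_S$. This replaces the uniform linkage prior of Kim et al. (2026). Fields are independent and of two kinds.

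- A categorical field has a latent value with an unknown distribution. Each file reports it through its own unknown stochastic matrix. This includes every hitting range, temperature and distortion rate in CHOMPER, as well as directional change over time.
- A continuous field has latent value $y\sim\mathrm N(m_\ell,\sigma_\ell)$. As in CHOMPER, each report is drawn from $\mathrm N(y,h_\ell)$ with probability $1-\beta_\ell$, and from $\mathrm N(m_\ell,\sigma_\ell)$ otherwise. We assume $|m_\ell|\le n^a$ and $\sigma_\ell,h_\ell\in[n^{-a},n^a]$ for a fixed $a>0$.

All parameters, including $N$, $\pi$ and the hitting ranges $h_\ell$, receive independent uniform priors. Let $d$ be the number of free scalar parameters.

### 4.2 Results

**Corollary 2.** *If $d\log n=o(n)$, this class is small and (A1) holds along every sequence of true parameters. Hence Theorems 2–4 and Corollary 1 apply. If $k=2$ and $\pi_{\{1\}},\pi_{\{2\}}$ are bounded away from zero, all conclusions of Corollary 1(ii) hold along every such sequence.*

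In the two-file case, therefore, an expert who knows the true hitting ranges has no first-order advantage in linkage accuracy over a uniform prior.

## 5 Conclusion and Future Work

Within any class of entropy $o(n)$, unlinked records determine the features of the model that matter for linkage accuracy, up to a slight change in population size. This justifies hierarchical Bayesian entity resolution when linkage errors persist, and it permits evaluation without labels.

Several limitations remain. We assume a correctly specified class, a Poisson number of entities and bounded clusters, and we give no convergence rates. Theorem 2 concerns the exact posterior, and the estimators in Theorems 3 and 4 are not claimed to be computationally efficient. For $k\ge3$, we have not determined whether the stability term can be removed. Finally, the results do not imply consistency for the number of entities, because a model may contain many links that no algorithm can locate.

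# Supplementary Appendices

## A Standard Results and Conventions

For a function of the records, write $D_CF(X)=F(X\cup C)-F(X)$. "Lipschitz" refers to the metric $|X\triangle X'|$. We use the following results.

**Poisson calculus** (Last and Penrose, 2017, Chapters 4, 18 and 19). Let $\eta\sim\mathbf P_\beta$. The Mecke formula states that

$$\mathbb E\sum_{C_1,\dots,C_j\in\eta\text{ distinct}}f(C_1,\dots,C_j,\eta)=\int\mathbb Ef\big(C_1,\dots,C_j,\eta+\{C_1,\dots,C_j\}\big)\,d\beta^{\otimes j}.$$

For square-integrable $F$,

$$\operatorname{Var}F=\sum_{j\ge1}\frac1{j!}\int(\mathbb ED_{C_1}\cdots D_{C_j}F)^2\,d\beta^{\otimes j}\le\int\mathbb E(D_CF)^2\,\beta(dC).\tag{S1}$$

Along a segment of models $\beta_s=\beta_0+s\sigma$, every bounded $F$ satisfies $\frac d{ds}\mathbb E_{\beta_s}F=\int\mathbb E_{\beta_s}D_CF\,\sigma(dC)$.

**Concentration** (a special case of Wu, 2000, Proposition 3.1). If $|\beta|\le n$, $F$ is 1-Lipschitz and $0<\gamma\le1$, then

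$$P_\beta(|F-\mathbb EF|\ge\gamma n)\le2e^{-c_k\gamma^2n}.\tag{S2}$$

**Duality** (Villani, 2003, Theorem 1.14). The distance $W(\mu,\omega)$ is the supremum of $\mathbb E_\mu F-\mathbb E_\omega F$ over 1-Lipschitz $F$, and bounded $F$ suffice. Also, coupling the common part of the two intensities gives $W(\mu,\omega)\le k\|\mu-\omega\|_{\rm TV}$.

**Reverse hypercontractivity** (Mossel et al., 2013). Let $Y$ have i.i.d. coordinates, and obtain $Y'$ by resampling each coordinate independently with probability $\delta$. Then

$$\mathbb P(Y\in A,\ Y'\in G)\ge\{\mathbb P(Y\in A)\,\mathbb P(Y\in G)\}^{2/\delta}.\tag{S3}$$

Their statement for finite spaces extends to general spaces by approximation with finite partitions.

**Conventions.** We choose versions of all similarity matrices with $\sum_ep_e\le k|X|/2$. They become admissible rules when set to zero for $|X|>C_0n$, with $C_0$ a large constant. This changes the expectations below by $o(1)$, and we do it without further comment. All scores below are bounded by a constant times the sum of $n$ and the number of records. By uniform integrability, their $o_P(n)$ errors are therefore $o(n)$ in expectation. Every asymptotic statement applies equally along subsequences.

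## B Proof of Theorem 1

The proof has three ingredients. Lemma 1 shows that the unlinked data control an explicit discrepancy $\Delta$. Lemma 2 shows that $\Delta$ controls the expected score of every rule. Lemma 3 lets us pass from expectations to exponential bounds.

### B.1 An Observable Discrepancy

For a model $\beta$, define measures on finite sets of records by

$$\int f\,d\kappa_\beta=\int\sum_{\emptyset\ne A\subset C}f(A)\,\beta(dC),\qquad\int f\,d\rho_\beta=\mathbb E_\beta\sum_{A\subset X}f(A).$$

Splitting $A$ among the clusters that it meets, the Mecke formula gives

$$\int f\,d\rho_\beta=\sum_{j\ge0}\frac1{j!}\int f(A_1\cup\dots\cup A_j)\,d\kappa_\beta^{\otimes j}.\tag{S4}$$

Given $\mu,\omega$ of mass $O(n)$, put $\kappa=\kappa_{\mu+\omega}$ and $\rho=\rho_{\mu+\omega}$. Note that $\kappa$ is itself a model of mass $O(n)$, and that $\kappa\le\rho$. Define

$$q=\frac{d\kappa}{d\rho},\qquad u=\frac{d(\kappa_\mu-\kappa_\omega)}{d\rho},\qquad\Delta_m=\int_{|A|=m}u^2\,d\rho,\qquad\Delta=\sum_{m=1}^k\Delta_m .$$

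Choose versions with $|u|\le q\le1$ that vanish unless $1\le|A|\le k$.

Since a cluster has at most $2^k$ subsets, every $f\ge0$ satisfies

$$\int\sum_{\emptyset\ne A\subset S}f(A)\,\kappa(dS)\le2^k\int f\,d\kappa.\tag{S5}$$

We also have

$$\int q(A\cup A')\,\rho(dA')\le2^kq(A)\quad\text{for $\rho$-a.e. nonempty }A.\tag{S6}$$

To see this, take $f\ge0$ with $f(\emptyset)=0$. By Mecke, $\iint f(A)q(A\cup A')\,\rho(dA)\rho(dA')$ is the expected sum of the integrand over those $A,A'\subset X$ that meet no common cluster. It is therefore at most

$$\mathbb E_{\mu+\omega}\sum_{S\subset X}q(S)\sum_{A\subset S}f(A)=\int\sum_{A\subset S}f(A)\,\kappa(dS)\le2^k\int fq\,d\rho .$$

As $f$ is arbitrary, (S6) follows.

**Lemma 1.** *If $W(\mu,\omega)=o(n)$, then $\Delta=o(n)$.*

*Proof.* Let $U_m(X)=\sum_{A\subset X,\,|A|=m}u(A)$. We approximate $U_m$ by a Lipschitz function, using a linear program as in Kasiviswanathan et al. (2013).

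Put $\deg(x)=\sum_{A\subset X,\,A\ni x}q(A)$. We first show that

$$\mathbb E_{\mu+\omega}\sum_{x\in X}\deg(x)^2\le k\,\mathbb E_{\mu+\omega}\sum_{A\cap A'\ne\emptyset}q(A)q(A')=O(n).\tag{S7}$$

Apply Mecke to the clusters that meet $A$. They contain at most $k^2$ records, and the remaining records form an independent copy of $X$. A set $A'$ meeting $A$ consists of a nonempty subset of the former records and a subset of the latter. By (S6), the expected total $q$-weight of these sets $A'$ is at most $2^{k^2+k}$. The exceptional sets in (S6) do not matter, because a $\rho$-null family almost surely contains no subset of $X$. Since $\mathbb E\sum_Aq(A)=|\kappa|=O(n)$, this proves (S7). By monotonicity in $X$, the bound also holds under $\mu$ and under $\omega$.

For $H>0$, let $F^\pm(X)$ be the maximum of $\sum_{A\subset X,|A|=m}z_A$ subject to

$$0\le z_A\le u^\pm(A),\qquad\sum_{A\ni x}z_A\le H\quad(x\in X),$$

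where $u^\pm$ are the positive and negative parts of $u$. Adding one record increases $F^\pm$ by an amount in $[0,H]$. Hence $F=F^+-F^-$ is $H$-Lipschitz.

It is feasible to take $z_A=u^\pm(A)$ when every record of $A$ has degree at most $H$, and $z_A=0$ otherwise. Thus

$$|U_m-F|\le\sum_x\deg(x)\mathbf 1\{\deg(x)>H\}\le H^{-1}\sum_x\deg(x)^2 .$$

It follows that $|\mathbb E_\mu U_m-\mathbb E_\omega U_m|\le H\,W(\mu,\omega)+O(n/H)$. This is $o(n)$ if $H\to\infty$ slowly.

Now expand $\mathbb E_\mu U_m-\mathbb E_\omega U_m$ by (S4). The term $j=1$ is $\Delta_m$. For $j\ge2$, telescope $\kappa_\mu^{\otimes j}-\kappa_\omega^{\otimes j}$ into $j$ products. Each has one factor $\kappa_\mu-\kappa_\omega$, and its other factors are at most $\kappa$. By (S6) and Cauchy–Schwarz, the terms $j\ge2$ together contribute at most

$$\int_{|A|<m}|u(A)|\int q(A\cup A')\,\rho(dA')\,\rho(dA)\le2^k\Big(|\kappa|\sum_{i<m}\Delta_i\Big)^{1/2}$$

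in absolute value. Induction on $m$ gives $\Delta_m=o(n)$. ∎

### B.2 Expected Scores

**Lemma 2.** *Let $\sigma=\mu-\omega$. Let $\beta$ be a model with $\beta\ge\delta\kappa$, where $0<\delta\le1$, and let $Z\sim P_\beta$. For every bounded $F$ and every rule $T$,*

$$\Big|\int\mathbb ED_CF(Z)\,\sigma(dC)\Big|^2\le C_k\delta^{-k}\Delta\operatorname{Var}F(Z),\tag{S8}$$

$$\Big|\int\sum_{e\subset C}\mathbb ET_e(Z\cup C)\,\sigma(dC)\Big|^2\le C_k\delta^{-k}\Delta\,\mathbb E\|T(Z)\|^2.\tag{S9}$$

*Proof.* Let $\phi$ be either integrand, regarded as a function on all finite sets. Then $\phi(\emptyset)=0$. Its Möbius transform

$$\Phi(A)=\sum_{S\subset A}(-1)^{|A\setminus S|}\phi(S)$$

satisfies $\phi(C)=\sum_{\emptyset\ne A\subset C}\Phi(A)$. Hence

$$\Big|\int\phi\,d\sigma\Big|^2=\Big|\int\Phi u\,d\rho\Big|^2\le\Delta\int_{1\le|A|\le k}\Phi^2\,d\rho .$$

For disjoint sets $S_1,\dots,S_j$, write $S_I=\bigcup_{i\in I}S_i$ and

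$$\nabla^j\phi(S_1,\dots,S_j)=\sum_{I\subset\{1,\dots,j\}}(-1)^{j-|I|}\phi(S_I).$$

For nonempty $A$ we have the operator identity $\prod_{x\in A}D_{\{x\}}=\sum_{\emptyset\ne S\subset A}(-1)^{|A\setminus S|}D_S$. Applying it to each of the disjoint nonempty sets $A_1,\dots,A_j$ gives

$$\Phi(A_1\cup\dots\cup A_j)=\sum_{\emptyset\ne S_i\subset A_i,\ i\le j}\pm\nabla^j\phi(S_1,\dots,S_j).$$

By (S4), Cauchy–Schwarz, (S5) and $\kappa\le\beta/\delta$,

$$\int_{1\le|A|\le k}\Phi^2\,d\rho\le C_k\delta^{-k}\sum_{j=1}^k\int(\nabla^j\phi)^2\,d\beta^{\otimes j}.$$

In the case of (S8), $\nabla^j\phi=\mathbb ED_{S_1}\cdots D_{S_j}F(Z)$, and (S1) finishes the proof.

For (S9), let $J(e)$ be the set of the one or two indices $i$ for which $S_i$ meets $e$. A pair $e$ contributes to $\phi(S_I)$ exactly when $I\supset J(e)$. Therefore

$$\nabla^j\phi=\sum_{e\subset S_1\cup\dots\cup S_j}\mathbb E\Big[\Big(\prod_{i\notin J(e)}D_{S_i}\Big)T_e\big(Z\cup S_{J(e)}\big)\Big].$$

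There are at most $k^4$ summands, so it suffices to bound the integral of the sum of their squares. Fix $J$, the sets $(S_i)_{i\in J}$, and a pair $e$ with $J(e)=J$. By (S1), or by Jensen's inequality if no other index remains, integrating the square over the other sets gives at most $k!\,\mathbb ET_e(Z\cup S_J)^2$. Now sum over these $e$ and integrate over $(S_i)_{i\in J}$. By Mecke, the result is at most $2\,k!\,\mathbb E\|T(Z)\|^2$. Summing over $J$ and $j$ proves (S9). ∎

We record a consequence for later use. For every fixed $s>0$,

$$W(\mu,\omega)=o(n)\quad\Longrightarrow\quad W(s\mu,s\omega)=o(n).\tag{S10}$$

Indeed, take a bounded 1-Lipschitz $F$ and differentiate its mean along the segment from $s\omega+\delta\kappa$ to $s\mu+\delta\kappa$. Its variance is $O(n)$ by (S1), so by (S8) its mean changes by $O(\sqrt{\delta^{-k}\Delta n})$. Removing $\delta\kappa$ at the endpoints costs $O(\delta n)$. Now apply Lemma 1 and let $\delta\to0$ slowly.

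### B.3 Lists of Candidate Linkages

The next lemma shows that a typical configuration can be moved into any event of probability $e^{-o(n)}$ by a modification described by $o(n)$ bits. Reverse hypercontractivity was used to prove strong converses by Liu et al. (2020).

**Lemma 3.** *Let $|\nu|=O(n)$, $\mathbf P_\nu(G)=e^{-o(n)}$ and $r_n=o(n)$. There are $a_n=o(n)$ and at most $e^{a_n}$ fixed configurations $\xi_i$, each with at most $a_n$ clusters, such that $\chi\sim\mathbf P_\nu$ has the following property with probability tending to one.*

*For every $E\subset\chi$ with $|E|\le r_n$, there are an index $i$ and a set $E'$ with $E\subset E'\subset\chi$ and $|E'|\le a_n$ such that $(\chi\setminus E')+\xi_i\in G$.*

*The sequence $a_n$ depends only on $r_n$ and the assumed bounds on $|\nu|$ and $\mathbf P_\nu(G)$.*

*Proof.* Write $\chi$ as a sum of $n$ i.i.d. Poisson processes of intensity $\nu/n$. Resample each with probability $\delta$ to obtain $\chi'$. Let $\xi$ be the sum of the new pieces, which is independent of $\chi$.

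If $N$ is the number of removed clusters, or the number of added clusters, then $\mathbb Ee^N\le e^{C_1\delta n}$ for a constant $C_1$. Put $h=(C_1+1)\delta n$. Then $\mathbb P(N>h)\le e^{-\delta n}$.

Say that $\xi$ *repairs* $\chi$ if $|\xi|\le h$ and deleting at most $h$ clusters from $\chi$ and adding $\xi$ can produce an element of $G$. Let $A$ be the set of configurations that are repaired with probability less than $e^{-h}$. Then

$$\mathbb P(\chi\in A,\ \chi'\in G)\le e^{-h}+2e^{-\delta n}\le3e^{-\delta n}.$$

By (S3), $\mathbf P_\nu(A)\le3e^{-\delta^2n/2}/\mathbf P_\nu(G)$.

Draw $\lceil e^{2h}\rceil$ independent copies of $\xi$. A configuration outside $A$ is repaired by none of them with probability at most $\exp(-e^h)$. Let $\delta\to0$ slowly. We can then fix the copies, discarding those with more than $h$ clusters, so that the set $A'$ of unrepaired configurations has $\mathbf P_\nu(A')\le e^{-\delta^2n/3}$.

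By Mecke, the expected number of $E\subset\chi$ with $|E|\le r_n$ and $\chi\setminus E\in A'$ equals

$$\mathbf P_\nu(A')\sum_{j\le r_n}\frac{|\nu|^j}{j!}.$$

The sum is $e^{o(n)}$ and does not involve $\delta$. So this expectation tends to zero if $\delta\to0$ slowly enough. Take $a_n=r_n+2h+1$. ∎

Given an admissible rule $T$ and a sequence $a_n'=o(n)$, define the *list* $\mathcal L(X)$ to consist of the vectors

$$T\big(Y\cup X(\xi_i)\big)\text{ restricted to the pairs in }Y,\qquad Y\subset X,\quad|X\setminus Y|\le a_n',$$

for all $i$, extended by zero to other pairs. Rank the records by a Borel ordering and specify $X\setminus Y$ by its ranks. This shows that, on $\{|X|\le C_0n\}$, the list consists of the values of $e^{o(n)}$ rules with a common norm bound. If $T$ returns partitions, so do these rules.

Suppose that $\chi^*=(\chi\setminus E')+\xi_i$ is as in Lemma 3, and let $t^*$ be the restriction of $T(X(\chi^*))$ to $X(\chi\setminus E')$. Two facts follow directly.

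- **(L1)** We have $t^*\in\mathcal L(X)$ whenever $X$ consists of $X(\chi\setminus E')$ and at most $a_n'$ other records.
- **(L2)** We have $\|t^*\|\le\|T(X(\chi^*))\|$ and $\langle t^*,\chi\rangle=\langle T(X(\chi^*)),\chi^*\rangle+O(a_n)$. The second relation persists if clusters are given bounded weights.

### B.4 Completion of the Proof

Put $\chi=\eta+\zeta$, $\nu=\mu+\varepsilon\omega$ and $s=d(\mu-\omega)/d\nu$, so that $|s|\le\max(1,1/\varepsilon)$. Define

$$S(t,\chi)=\sum_{C\in\chi}s(C)\sum_{e\subset C}t_e .$$

Given $\chi$, its clusters belong to $\eta$ independently, with probabilities $d\mu/d\nu$. Since $T$ is determined by $\chi$, the conditional mean of $\langle T,\eta\rangle-\varepsilon^{-1}\langle T,\zeta\rangle$ is $S(T,\chi)$. By Hoeffding's inequality and a Poisson tail bound for $|\chi|$, a deviation of $\gamma n/2$ from this mean is exponentially unlikely.

It remains to show that $|S(T,\chi)|>\gamma n/2$ is exponentially unlikely. Suppose not. Passing to a subsequence and possibly replacing $T$ by $-T$, we may assume that

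$$G=\{\chi:S(T(X(\chi)),\chi)>\gamma n/2\}$$

has probability $e^{-o(n)}$. We will build a rule that contradicts (S9).

By Lemma 1, choose $\delta\to0$ with $\delta^{-k}\Delta=o(n)$. Let $\psi\sim\mathbf P_{\delta\kappa}$ be independent of $\chi$. It has $o_P(n)$ records. Apply Lemma 3 with $r_n=0$, and take $a_n'=o(n)$ large enough. By (L1) and (L2), with probability tending to one, $\mathcal L(X(\chi+\psi))$ contains a vector $t^*$ with $S(t^*,\chi)\ge\gamma n/2-o(n)$.

Split $\chi=\chi_0+\chi_1$ by independent fair coins. Given $(\chi,\psi)$, the list is fixed. Hoeffding's inequality and a union bound therefore give, uniformly over the list,

$$S(t,\chi_i)=\tfrac12S(t,\chi)+o_P(n),\qquad i=0,1 .$$

Let $\hat t$ maximize $S(t,\chi_1)$ over the list. Then

$$\mathbb ES(\hat t,\chi_0)\ge\gamma n/4-o(n).\tag{S11}$$

On the other hand, $\chi_1$ is independent of $(\chi_0,\psi)$, and $Z=X(\chi_0+\psi)$ has law $P_{\nu/2+\delta\kappa}$. Given $\chi_1$, the restriction of $\hat t$ to $Z$ is a rule $T'(Z)$ with the same norm bound as $T$. By Mecke and (S9),

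$$\mathbb E[S(\hat t,\chi_0)\mid\chi_1]=\frac12\int\sum_{e\subset C}\mathbb ET'_e(Z\cup C)\,(\mu-\omega)(dC)=O\big(\sqrt{\delta^{-k}\Delta n}\big)=o(n),$$

uniformly in $\chi_1$. This contradicts (S11) and proves Theorem 1. ∎

**Uniformity.** Apply Theorem 1 to a nearly worst choice of models and rule at each $n$. This shows that its exponential bound is uniform over rules with a common norm bound and over pairs of models with a common mass bound and $W\le w_n$, for any given $w_n=o(n)$. Consequently, the difference in Theorem 1 is $o_P(n)$ simultaneously over any $e^{o(n)}$ such rules and pairs.

## C Proofs of Theorems 2–4

### C.1 Comparing Oracles

Define the *gain* by $g(t,\eta)=\langle t,\eta\rangle-b\|t\|^2$, and put $M(\mu)=\mathbb E_\mu\|\Lambda\|^2$. Let $V(\mu)$ be the largest expected gain of a possibly randomized rule. We use two settings.

- For vector-valued rules we take $b=1/2$. Then $2V(\mu)=\mathbb E_\mu\|p^\mu\|^2=M(\mu)-R(\mu)$.
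- For partition-valued rules, $V(\mu)=(1-b)M(\mu)-B(\mu)$.

The next two lemmas hold in either setting.

**Lemma 4.** *Fix $\theta>0$ and a sequence $w_n=o(n)$. Suppose that $|\omega|=O(n)$, $v=O(n)$, and an admissible rule $T$ has gain at least $v$ with probability $e^{-o(n)}$ under $\mathbf P_{(1+\theta)\omega}$. Then there is a list $\mathcal L$ with the following property.*

*For any $\mu$ of mass $O(n)$ with $W(\mu,\omega)\le w_n$, and independent $\eta\sim\mathbf P_\mu$ and $\zeta\sim\mathbf P_{\theta\omega}$, the score $\hat g(t)=\theta^{-1}\langle t,\zeta\rangle-b\|t\|^2$ satisfies*

$$\max_{t\in\mathcal L(X(\eta+\zeta))}\hat g(t)\ge v-\tfrac12k^2\theta|\omega|-o_P(n).$$

*Consequently, $V(\mu)\ge v-\frac12k^2\theta|\omega|-o(n)$.*

*Proof.* Couple $\eta$ with $\eta'\sim\mathbf P_\omega$, independently of $\zeta$, so that their record sets attain $W(\mu,\omega)$. Choose $r_n=o(n)$ with $w_n/r_n\to0$. With probability tending to one, $|X(\eta)\triangle X(\eta')|\le r_n$.

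Apply Lemma 3 to $\chi=\eta'+\zeta$ and to the event that $T$ gains at least $v$. Take $E$ to be the set of clusters of $\eta'$ that contain a record outside $X(\eta)$, and take $a_n'=r_n+ka_n$. By (L1), the resulting vector $t^*$ lies in both $\mathcal L(X(\eta'+\zeta))$ and $\mathcal L(X(\eta+\zeta))$. By (L2), and because a cluster contains at most $k^2/2$ pairs,

$$g(t^*,\eta')\ge v-\tfrac12k^2|\zeta|-o(n)=v-\tfrac12k^2\theta|\omega|-o_P(n).$$

Theorem 1 for the pair $(\omega,\omega)$, applied uniformly over the first list, gives $\hat g(t^*)=g(t^*,\eta')+o_P(n)$. This proves the first claim.

Theorem 1 for the pair $(\mu,\omega)$ gives $\hat g(t)=g(t,\eta)+o_P(n)$ uniformly over the second list. Take the maximizer of $\hat g$ and restrict it to $X(\eta)$, which cannot decrease $g(\cdot,\eta)$. This randomized rule proves the second claim. ∎

**Lemma 5.** *Let $\mu,\omega$ have mass at most $n$, with $W(\mu,\omega)=o(n)$, and fix $\varepsilon>0$. For every admissible $T$, the event*

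$$g(T(X),\eta)>V\big(\mu/(1+\varepsilon)\big)+k^2\varepsilon n$$

*is exponentially unlikely under $\mathbf P_\omega$.*

*Proof.* Otherwise it has probability $e^{-o(n)}$ along a subsequence. By (S10), Lemma 4 applies to $\mu/(1+\varepsilon)$ and $\omega/(1+\varepsilon)$ with $\theta=\varepsilon$. It gives $V(\mu/(1+\varepsilon))\ge V(\mu/(1+\varepsilon))+\frac12k^2\varepsilon n-o(n)$, a contradiction. ∎

### C.2 Tests

Let $\mathcal F$ be small, and let $K_n=o(n)$ be nonnegative. If $\gamma_n\to0$ slowly enough, there is a total variation net $\mathcal N\subset\mathcal F$ of radius $\gamma_nn/k$ with

$$1+K_n+\log|\mathcal N|=o(\gamma_n^2n).$$

Following Yatracos (1985), select one statistic for each ordered pair $(\omega,\omega')$ of net points. By duality, we can take a 1-Lipschitz $F$ with

$$\mathbb E_\omega F-\mathbb E_{\omega'}F\ge W(\omega,\omega')-\gamma_nn .$$

By (S2) and a union bound, the event

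$$A_\mu=\{|F(X)-\mathbb E_\mu F|\le\gamma_nn\text{ for all selected }F\}$$

has $P_\mu$-probability tending to one, uniformly in $\mu$.

Call a net point $\omega$ *accepted* if $|F(X)-\mathbb E_\omega F|\le2\gamma_nn$ for all selected $F$. Suppose that $\mu\in\mathcal F$, and let $\omega_0$ be its nearest net point, so that $W(\mu,\omega_0)\le\gamma_nn$. On $A_\mu$, the point $\omega_0$ is accepted, and any two accepted points are within $5\gamma_nn$ in $W$. Hence, on $A_\mu$,

$$W(\mu,\omega)\le6\gamma_nn\quad\text{for every accepted }\omega.\tag{S12}$$

### C.3 Proof of Theorem 2

**Step 1: posterior concentration.** Let $\mathbf P_\Pi$ be the joint law of $\omega\sim\Pi$ and $\eta'\mid\omega\sim\mathbf P_\omega$. Let $P_\Pi$ be the corresponding law of the records. If $\mathcal U$ is the set in (A1), then restricting the prior to $\mathcal U$ and using convexity gives

$$K_n:=\mathrm{KL}(P_\mu\Vert P_\Pi)\le\gamma n-\log\Pi(\mathcal U).$$

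Thus $K_n=o(n)$. In particular, the posterior is defined $P_\mu$-almost surely for large $n$.

Let $\mathbf Q$ be the law obtained by drawing $X\sim P_\mu$ and then drawing $(\omega,\eta')$ from the posterior. Then $\mathrm{KL}(\mathbf Q\Vert\mathbf P_\Pi)=K_n$. By data processing, every event $G$ satisfies

$$\mathbf Q(G)\le\frac{K_n+\log2}{\log(1/\mathbf P_\Pi(G))}.\tag{S13}$$

This remains true if the same independent randomness is added to both laws.

Use Section C.2 with this $K_n$, adding $\mu$ to the net. Let $\mathcal B$ be the union of the net balls whose centers are within $4\gamma_nn$ of $\mu$ in $W$. Every $\omega\in\mathcal B$ has $W(\mu,\omega)\le5\gamma_nn$.

For $\omega\in\mathcal F\setminus\mathcal B$, some selected $F$ has $\mathbb E_\omega F-\mathbb E_\mu F>2\gamma_nn$. By (S2) and (A2),

$$\mathbf P_\Pi(A_\mu,\ \omega\notin\mathcal B)\le2e^{-c_k\gamma_n^2n}+e^{-cn}.$$

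Since $\mathbf Q(A_\mu)\to1$, (S13) gives $\mathbf Q(\omega\in\mathcal B)\to1$.

We obtain the following principle. *If an event is exponentially unlikely under $\mathbf P_\omega$ for every sequence with $|\omega|\le n$ and $W(\mu,\omega)=o(n)$, then its $\mathbf Q$-probability tends to zero.* Indeed, choosing a nearly worst $\omega\in\mathcal B$ for each $n$ makes the bound uniform on $\mathcal B$. Then (S13) applies to the intersection of the event with $\{\omega\in\mathcal B\}$.

**Step 2: the norm of $p^\Pi$.** Take $b=1/2$ and put

$$R_-=R(\mu)-R\big(\mu/(1+\varepsilon)\big),\qquad R_+=R\big((1+\varepsilon)\mu\big)-R(\mu).$$

Apply the principle to Lemma 5 with $T=p^\Pi$. Since $\mathbb E_{\mathbf Q}[\Lambda(\eta')\mid X]=p^\Pi$,

$$\mathbb E_\mu\|p^\Pi\|^2=2\,\mathbb E_{\mathbf Q}\,g(p^\Pi,\eta')\le2V\big(\mu/(1+\varepsilon)\big)+2k^2\varepsilon n+o(n).$$

Using $2V=M-R$ and $M(\mu/(1+\varepsilon))\le M(\mu)$, we get

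$$\mathbb E_\mu\|p^\Pi\|^2\le\mathbb E_\mu\|p^\mu\|^2+R_-+2k^2\varepsilon n+o(n).\tag{S14}$$

**Step 3: the inner product with $p^\mu$.** Draw $\zeta\sim\mathbf P_{\varepsilon\mu}$ independently of everything else, and let $T=p^{(1+\varepsilon)\mu}(X\cup X(\zeta))$. Theorem 1 for the pair $(\omega,\mu)$ and the principle give

$$\mathbb E_{\mathbf Q}\langle T,\eta'\rangle=\varepsilon^{-1}\mathbb E\langle T,\zeta\rangle+o(n).$$

Theorem 1 for the pair $(\mu,\mu)$ gives the same formula for $\mathbb E_\mu\langle T,\eta\rangle$, and $(X,\zeta)$ has the same law in the two formulas. Write $T_X$ for the restriction of $T$ to $X$. Subtracting the formulas and conditioning on $(X,\zeta)$ yields

$$\mathbb E\langle T_X,\,p^\Pi-p^\mu\rangle=o(n).\tag{S15}$$

Under the true model, orthogonality of conditional expectations gives

$$R_+=\mathbb E\big\|\mathbb E[\Lambda(\eta+\zeta)\mid X,\zeta]-p^{(1+\varepsilon)\mu}(X\cup X(\zeta))\big\|^2.\tag{S16}$$

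On the pairs in $X$, the inner conditional expectation equals $p^\mu(X)$. Therefore $\mathbb E\|T_X-p^\mu\|^2\le R_++o(n)$.

**Step 4: conclusion.** Put $e_n=\mathbb E_\mu\|p^\Pi-p^\mu\|^2$. By (S14) and (S15),

$$\begin{aligned}
e_n&=\mathbb E\|p^\Pi\|^2-\mathbb E\|p^\mu\|^2-2\,\mathbb E\langle p^\mu,p^\Pi-p^\mu\rangle\\
&\le R_-+2k^2\varepsilon n+2\,\mathbb E\langle T_X-p^\mu,p^\Pi-p^\mu\rangle+o(n)\\
&\le R_-+2k^2\varepsilon n+2R_++\tfrac12e_n+o(n).
\end{aligned}$$

Thus $e_n\le2R_-+4R_++4k^2\varepsilon n+o(n)$. Since $R_-\ge0$, the theorem follows. ∎

### C.4 Proof of Theorem 3

Define $\theta>0$ by $(1+\theta)^2=1+\varepsilon$, and use Section C.2 with $K_n=0$.

An optimal Binder partition $t$ for a similarity matrix $p$ does at least as well as declaring no links. Hence $b\|t\|^2\le\langle t,p\rangle\le k|X|/2$, and this rule is admissible after truncation. Its gain has variance $O(n^2)$. By Cantelli's inequality, the gain is at least its mean minus one with probability at least $c/n^2$.

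For each $\omega\in\mathcal N$, apply Lemma 4 to the optimal rule for $(1+\theta)\omega$, with $w_n=6\gamma_nn$ and $v=V((1+\theta)\omega)-O(1)$. By the last sentence of Lemma 3, the resulting lists $\mathcal L_\omega$ have a common size bound $e^{o(n)}$.

The estimator draws independent $\zeta_\omega\sim\mathbf P_{\theta\omega}$ for $\omega\in\mathcal N$. It maximizes

$$\theta^{-1}\langle t,\zeta_\omega\rangle-b\|t\|^2\quad\text{over accepted $\omega$ and }t\in\mathcal L_\omega(X\cup X(\zeta_\omega)),$$

and returns the maximizer restricted to $X$. If no point is accepted, it declares no links.

Consider any sequence $\mu\in\mathcal F$. By (S12) and the uniform form of Theorem 1, all these scores simultaneously equal $g(t,\eta)+o_P(n)$. The point $\omega_0$ is accepted with probability tending to one. So Lemma 4 shows that the expected gain of the estimator is at least

$$V\big((1+\theta)\omega_0\big)-\tfrac12k^2\theta n-o(n).$$

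By (S10), we may apply Lemma 4 again, with $(1+\theta)\omega_0$ in the role of $\mu$ and $(1+\theta)\mu$ in the role of $\omega$. Using the optimal rule for $(1+\varepsilon)\mu$, this gives

$$V\big((1+\theta)\omega_0\big)\ge V\big((1+\varepsilon)\mu\big)-\tfrac12k^2\theta(1+\theta)n-o(n).$$

The two losses sum to $\frac12k^2\varepsilon n$. The Binder risk is $(1-b)M(\mu)$ minus the expected gain, and $M(\mu)\le M((1+\varepsilon)\mu)$. This proves the bound. It is uniform because the sequence $\mu$ was arbitrary. ∎

### C.5 Proof of Theorem 4

Let $\hat\omega$ be the first accepted net point, or a fixed net point if none is accepted. Generate $\zeta_\omega\sim\mathbf P_{\varepsilon\omega}$ for all $\omega\in\mathcal N$, independently of $\eta$, and take $\zeta=\zeta_{\hat\omega}$.

Theorem 1 holds simultaneously for the $e^{o(n)}$ net points with $W(\mu,\omega)\le6\gamma_nn$. By (S12), $\hat\omega$ is one of them with probability tending to one. Both statements are uniform over $\mu\in\mathcal F$. ∎

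## D Proofs of the Remaining Results

### D.1 Proof of Corollary 1

(i) By a change of variables and monotonicity of $R$,

$$\int_a^1\big\{R((1+\varepsilon)s\mu)-R(s\mu/(1+\varepsilon))\big\}\frac{ds}s\le2\log(1+\varepsilon)\,R((1+\varepsilon)\mu)\le2k^2\varepsilon n .$$

The integrand in the statement is at most $k^2n$. Its positive excess over the first two terms in Theorem 2, divided by $n$, is therefore bounded, and it tends to zero for each $s$. By dominated convergence, the integral is at most $12k^2\varepsilon n+o(n)$. Let $\varepsilon\to0$.

(ii) The first claim follows from Theorem 2. Let $t^\Pi$ and $t^\mu$ be the optimal partitions for $p^\Pi$ and $p^\mu$. Their expected squared norms are $O(n)$, as in Section C.4. By optimality of $t^\Pi$, its excess risk is at most $\mathbb E\langle t^\mu-t^\Pi,p^\mu-p^\Pi\rangle$. This is $o(n)$ by Cauchy–Schwarz.

For calibration, take $b=1/2$. Lemma 5 with $\omega=\mu$ and stability show that every admissible rule has gain at most $V(\mu)+o_P(n)$. The gain of $p^\mu$ has mean $V(\mu)$, so it equals $V(\mu)+o_P(n)$.

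Now consider the rule $p^\mu+sT$ with its entries clipped to $[0,1]$. Clipping can only increase the gain. Hence, for every fixed real $s$,

$$s\langle T,\Lambda-p^\mu\rangle-\tfrac12s^2\|T\|^2\le o_P(n).$$

Taking $s$ small and of either sign gives $\langle T,\Lambda-p^\mu\rangle=o_P(n)$. Finally, $\langle T,p^\Pi-p^\mu\rangle=o_P(n)$ by Cauchy–Schwarz. ∎

### D.2 Proof of Proposition 1

Use one categorical field with $m$ levels. At each level, choose one of two types:

- pairs with one record in each file, at intensity $1/2$;
- singletons in each file, each at intensity $1/2$.

Put the uniform prior on the $2^m$ choices. A level has exactly one record in each file with probability $\frac12e^{-1/2}$ under the first type and $\frac14e^{-1}$ under the second. The oracle probability for that pair is $1$ under the first type and $0$ under the second. The other levels and the tags are independent of the type.

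Since $z^2+(1-z)^2\ge\frac12$, each level contributes at least $\frac12\cdot\frac14e^{-1}\cdot\frac12>\frac1{50}$ to the average error.

Finally, $R(s\mu)$ is the number of levels of the first type times a fixed continuous function of $s$. This gives stability. ∎

### D.3 Proof of Proposition 2

We use disagreement paths, as in van den Berg (1999). Given $X$, the pairs of $\eta$ form a matching with probability proportional to the product of $w$ over its edges. Let $\eta'$ be a conditionally independent copy of $\eta$. Let $\zeta$ retain each cluster of $\eta$ independently with probability $\theta$. As in (S16), and because all entries are at most one in absolute value,

$$R(\mu)-R((1-\theta)\mu)\le\mathbb E\sum_e\big|\mathbb E[\Lambda_e(\eta)-\Lambda_e(\eta')\mid X,\zeta]\big|.$$

The symmetric difference of the two matchings consists of alternating paths and cycles. Condition on $X$ and on the union of the matchings, with multiplicity. Each component then has two equally likely assignments of its edges to $\eta$ and $\eta'$, independently of the other components.

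Conditioning further on $\zeta$ multiplies these probabilities by a factor proportional to $\mathbf 1\{\zeta\subset\eta\}(1-\theta)^{|\eta|}$, which factors over components. The two assignments of a component change $|\eta|$ by at most one. So, in a component containing no record of $\zeta$, each edge has conditional mean difference at most $\theta$ in absolute value. A component $\Gamma$ with $|\Gamma|$ vertices meets $\zeta$ with probability at most $\theta|\Gamma|$. Therefore

$$R(\mu)-R((1-\theta)\mu)\le2\,\mathbb E\sum_\Gamma|\Gamma|\min(1,\theta|\Gamma|).\tag{S17}$$

Fix $H\ge1$. Call a record $x$ *light* if $\sum_{x'\in X\setminus\{x\}}w(x,x')\le H$, and *heavy* otherwise. Let $l_\Gamma$ count the light vertices of $\Gamma$, and let $h_\Gamma$ count its heavy vertices of degree two.

A vertex of degree two has different partners in the two matchings. Every other record is therefore a non-partner in at least one of them. The intensity of records is at most $(1+K)\mu_1$, so by Mecke the expected sum of $w$ over ordered non-partner pairs is at most $K(1+K)^2|\mu|$ for either matching. Hence

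$$\mathbb E\sum_\Gamma h_\Gamma\le2K(1+K)^2|\mu|/H .$$

Next, given $X$, explore from a record by alternately revealing partners in the two matchings. Stop on reaching an unmatched vertex or returning to the start. The unrevealed part of each matching has the same product form on its remaining vertices.

In such a law, a vertex $x$ is unmatched with probability at least $1/(1+\sum_{x'}w(x,x'))$. This is because deleting the edge $\{x,x'\}$ is an injective map on matchings that divides the weight by $w(x,x')$. So the exploration stops at each light vertex with conditional probability at least $1/(1+H)$. Two explorations cover the component of the starting record, and thus

$$\mathbb E\sum_\Gamma l_\Gamma^2\le2(1+H)\,\mathbb E|X|\le4(1+H)|\mu|.$$

If $h_\Gamma\ge|\Gamma|/2$, the summand in (S17) is at most $2h_\Gamma$. Otherwise $|\Gamma|\le2(2+l_\Gamma)$, and the summand is at most $8\theta(4+l_\Gamma^2)$. Hence (S17) is at most $C_K|\mu|(H^{-1}+\theta H)$. Take $H=\theta^{-1/2}$. ∎

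### D.4 Proof of Corollary 2

The parameter set $\Theta$ is a product of intervals and simplices. For the true parameter $\vartheta$ and $r=n^{-3a-2}$, the set $(1-r)\vartheta+r\Theta$ has prior mass $r^d=e^{-o(n)}$.

On this set, every probability parameter is at least $1-r$ times its true value, and the expected number of entities lies in $[(1-r)N,N+rn]$. Gaussian means and variances change by at most $2rn^a$.

Include the inclusion pattern, latent values and distortion indicators in the description of an entity. Its law is then a product of $O(d)$ conditional factors, each contributing $O(rn^{3a})$ to the divergence. By the chain rule and data processing,

$$\mathrm{KL}(\mathbf P_\mu\Vert\mathbf P_\omega)=O(n\,d\,r\,n^{3a})=O(1).$$

This proves (A1).

Each factor is also Lipschitz in its parameters, in total variation, with constant $n^{O(1)}$. A grid with $n^{O(d)}=e^{o(n)}$ points is therefore a net of radius one. So the class is small, and (A2) holds.

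For two files, the law of a pair has a density with respect to the product of its marginals. The integral $\int w(x,x')\mu_1(dx')$ equals $\pi_{\{1,2\}}/\pi_{\{1\}}$ or $\pi_{\{1,2\}}/\pi_{\{2\}}$, according to the file of $x$, for $\mu_1$-almost every $x$. Both ratios are bounded, so Proposition 2 applies. ∎
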